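\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\sect}[1]{\bigskip\begin{center}{\sc #1}\end{center}}
\newcommand{\st}[1]{\par\medskip{\sc #1}\ }
\newcommand{\ex}[1]{\par\medskip{\it #1}\ }
\newcommand{\pf}{\par\medskip{\it Proof.}\ }
\newcommand{\eop}{\hfill$\blacksquare$\par\medskip}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\NC}{{\cal NC}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\begin{center}
{\bf GAUSSIAN AND POISSON LAWS\\ OF BM-INDEPENDENCE ON CONVEX CONES}\\[20pt]
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We find the Lebesgue decomposition of the central limit law and of the Poisson limit law
for {\it bm-independent} random variables indexed by an arbitrary proper convex cone in $\R^d$.
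For $d\geq 2$ these laws have been known through their moments. The central limit law
is supported on an interval and has no singular continuous part. Its density is continuous and
positive away from the origin and the endpoints. It has atoms, located at the two endpoints, if
and only if $d\geq 3$. We obtain the asymptotics of the density at the endpoints. For symmetric
cones we also prove that the density is analytic and find its asymptotics at the origin, which
depends on the ratio of dimension to rank. The Poisson law consists of an atom at zero and an
absolutely continuous part which fills an interval.
\end{abstract}

\sect{1. Introduction}

Our purpose is to describe the basic limit laws of {\it bm-independence}, the mixture of boolean
[SW] and monotone [M2] independence which Wysocza\'nski [W1,W3] attached to a partially ordered
set of indices. Its main examples are lattices ordered by a convex cone $\Pi\subset\R^d$. The
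half-line gives monotone probability, where the central limit law is the arcsine law.

For $d\geq2$, limit theorems have been available since 2007, but they deliver only moments.
If $\Pi$ is a symmetric cone, the even moments of the standard central limit law satisfy
\begin{equation}
g_0=1,\qquad g_k=\sum_{j=1}^{k}\gamma_j\,g_{j-1}\,g_{k-j},\tag{1.1}
\end{equation}
where $(\gamma_j)$ is the {\it volume characteristic} of the cone [W2,W3,KW]. For instance,
$\gamma_j=j^{-d}$ for the orthant. To our knowledge it has remained open, even for the quadrant,
whether these laws have a density, atoms or a singular continuous part, and whether their support is
connected.

We answer these questions for all proper convex cones, including those for which no recurrence
of the form (1.1) is available. The central limit law always has the form
\begin{equation}
\mu=f(x)\,dx+\frac A2(\delta_{-E}+\delta_E),\qquad A>0\iff d\geq3,\tag{1.2}
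\end{equation}
where $f$ is continuous and positive for $0<|x|<E$ and vanishes for $|x|>E$. The type of its
singularity at the endpoints depends only on the dimension. Namely, as $\delta\downarrow0$,
\begin{equation}
f(E-\delta)\sim\begin{cases}
c\,\delta^{-1}\log^{-3/2}(1/\delta)&\text{if }d=2,\\
c\,\delta^{\,d-3}&\text{if }d\geq3
\end{cases}\tag{1.3}
\end{equation}
(Theorems 4.2 and 6.3). The numbers $E$ and $A$ are characterized by series; we do not obtain them in
closed form.

The behavior at the origin depends on the shape of the cone, and we determine it for all symmetric cones
(Theorem 5.3). For the Lorentz cone in $\R^d$ we get, as $x\to0$,
\begin{equation}
f(x)\sim\begin{cases}
\sqrt5/(8\pi)&\text{if }d=3,\\
\pi^{-1}\big(12\log(1/|x|)\big)^{-1/2}&\text{if }d=4,\\
c\,|x|^{1-4/d}&\text{if }d\geq5.
\end{cases}\tag{1.4}
\end{equation}
The Poisson law has the same structure for every cone. It has exactly one atom, at zero,
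of explicit mass, and is otherwise equivalent to the Lebesgue measure on an interval (Theorem 7.2).

We work on the truncation of the free Fock space to chains of the cone. There the moments are sums
of volumes of colorings of non-crossing partitions, in which inner blocks get smaller colors. Two geometric
facts take the place of explicit Cauchy transforms. First, nested order intervals can be compared by
an order-preserving rank-one perturbation of the identity. This decides the existence of atoms.
Second, order intervals are star-shaped. This forces the measure which represents the reciprocal
Cauchy transform to have a monotone density in the variable $x^2$, which excludes a singular
continuous part.

The monotone Fock space goes back to [M1,Lu]. The block-by-block evaluation of its vacuum
expectations in terms of inner blocks, which we use in Section 2, is that of Lenczewski and
Sa\l{}apata [LS]. Fock spaces and moment formulas for cones are taken from [W3,KW,OW2,JOW].
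Central limit theorems for some non-symmetric cones were proved in [OW1], and a general limit
theorem for directed graphs, which covers all the cones considered here, in [JOW]. In one planar model the moment
recurrence was related to the inverse error function [W1]. For linearly ordered index sets,
related limit measures were computed in [M2], [CGW], [DO].

\sect{2. The bm-Fock space}

In this section we define the two laws and represent them as vacuum distributions.

Throughout, $\Pi\subset\R^d$ is a non-empty open convex cone whose closure contains no line. We write
$\rho\prec\xi$ if $\xi-\rho\in\Pi$ and $\rho\preceq\xi$ if $\xi-\rho\in\overline\Pi$. For $\xi\in\Pi$ let
$$
I(\xi)=\{\rho:0\prec\rho\prec\xi\},\qquad v(\xi)=\vol I(\xi).
$$
By $\NC_n$ ($\NC^2_n$) we denote the non-crossing partitions (pair partitions) of $\{1,\dots,n\}$,
and by $G_\sigma(z)=\int(z-u)^{-1}\sigma(du)$ the Cauchy transform of a finite measure $\sigma$.
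The letters $c,C$ stand for positive constants which may change from line to line.

\st{Definition 2.1.}
Let $\pi\in\NC_n$ have $k$ blocks. A {\it coloring} of $\pi$ in $I(\xi)$ is a family
$(\rho_B)_{B\in\pi}\in I(\xi)^k$ such that $\rho_B\prec\rho_{B'}$ whenever $B$ is inner with respect to
$B'$. We denote the set of colorings by $\Delta_\pi(\xi)$ and its volume by $V_\pi(\xi)$.

\st{Definition 2.2.}
The {\it Gaussian law} $\mu_\xi$ and the {\it Poisson law} $\varpi_\xi$ are the probability measures whose
$n$-th moments are, respectively,
$$
\sum_{\pi\in\NC^2_n}V_\pi(\xi)\qquad\text{and}\qquad\sum_{\pi\in\NC_n}V_\pi(\xi).
$$

These are the limit laws of the Introduction. Indeed, let $X_\rho$ be bm-independent, identically
distributed variables indexed by $I(\xi)\cap N^{-1}{\mathbb Z}^d$. If their law is fixed, with mean zero and
variance one, then $N^{-d/2}\sum X_\rho$ converges in distribution to $\mu_\xi$. If they are projections of
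expectation $N^{-d}$, then $\sum X_\rho$ converges to $\varpi_\xi$. See [W3,OW2] for symmetric cones
and [JOW, Theorem 1.1, Proposition 1.2 and Section 4] in general. In those papers colors increase
inwards, which gives the same volumes by the reflection $\rho\mapsto\xi-\rho$. Our proofs use only
Definition 2.2.

\ex{Example 2.1.}
For $\Pi=(0,\infty)$ we have $V_\pi(\xi)=\prod_{B\in\pi}\xi/({\rm Inn}(B)+1)$, where ${\rm Inn}(B)$ is the
number of blocks which are inner with respect to $B$, see [LS, Lemmas 10.1 and 10.2].

\st{Definition 2.3.}
Let $\Delta_n(\xi)=\{(\rho_1,\dots,\rho_n)\in I(\xi)^n:\rho_1\prec\dots\prec\rho_n\}$. The {\it bm-Fock space}
and its {\it creation operator} are given by
$$
{\cal F}_\xi=\C\Omega\oplus\bigoplus_{n\geq1}L^2(\Delta_n(\xi)),\qquad a\Omega=1_{I(\xi)},\qquad
(ah)(\rho_0,\rho_1,\dots,\rho_n)=h(\rho_1,\dots,\rho_n).
$$
A function $D$ on the cone acts on $\Omega$ as multiplication by $D(\xi)$ and on $L^2(\Delta_n(\xi))$ as
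multiplication by $D(\rho_1)$.

\medskip
With this convention $a^*a=v$. Moreover $\|a^n\|^2\leq\vol\Delta_n(\xi)\leq v(\xi)^n/n!$.

\st{Lemma 2.4.}
{\it Let $S\subset\Pi$ be a bounded Borel set and let $D$ be a bounded Borel function on $S$ with
$\inf\im D>0$. Then the equation
\begin{equation}
H_\rho=D(\rho)-\int_{I(\rho)\cap S}\frac{d\eta}{H_\eta},\qquad\rho\in S,\tag{2.1}
\end{equation}
has exactly one solution for which $1/H$ is bounded. It is given by
$1/H_\rho=\langle(D-a-a^*)^{-1}\Omega,\Omega\rangle$ on the Fock space of chains in $I(\rho)\cap S$.
It depends holomorphically on $D$ and satisfies $\im H\geq\im D$.}

\pf
The operator $D-a-a^*$ has strictly positive imaginary part. Hence its inverse is bounded by
$1/\inf\im D$, depends holomorphically on $D$ and has negative imaginary part. By fixing the largest
point $\eta$ of a chain, we identify $\Omega^\perp$ with the direct integral of the Fock spaces belonging to
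$\eta\in I(\rho)\cap S$. The compression of $D-a-a^*$ becomes the direct integral of the corresponding
operators, and $a\Omega$ becomes the field of their vacua. The Schur complement formula gives (2.1).

The difference $\delta$ of two solutions is bounded and satisfies
$|\delta_\rho|\leq C\int_{I(\rho)\cap S}|\delta_\eta|d\eta$. Iterating $n$ times, we get
$|\delta_\rho|\leq\sup|\delta|\,(Cv(\rho))^n/n!$, so $\delta=0$.\eop

\st{Proposition 2.5.}
{\it Let $Z=(1+a)^*(1+a)$ and let $P_\Omega$ be the projection onto $\C\Omega$. Then $\mu_\xi$ and
$\varpi_\xi$ are the vacuum distributions of $a+a^*$ and of $Z-P_\Omega$ on ${\cal F}_\xi$. For $\im z>0$, the functions
$F_\xi=1/G_{\mu_\xi}$ and $H_\xi(z)=1/\langle(z-Z)^{-1}\Omega,\Omega\rangle$ satisfy
\begin{equation}
F_\xi(z)=z-\int_{I(\xi)}\frac{d\rho}{F_\rho(z)},\qquad
H_\xi(z)=z-1-v(\xi)-\int_{I(\xi)}\frac{d\rho}{H_\rho(z)},\tag{2.2}
\end{equation}
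and $G_{\varpi_\xi}=1/(1+H_\xi)$.}

\pf
Words in $a,a^*$ with non-zero vacuum expectation correspond to non-crossing pair partitions $\pi$.
Each annihilation operator integrates the variable created by its partner over $I(\rho)$, where $\rho$ is
the variable of the nearest outer block, or $\rho=\xi$ if there is none. Proceeding from the innermost
blocks outwards, we obtain $V_\pi(\xi)$. This identifies the distribution of $a+a^*$.

Equations (2.2) follow from Lemma 2.4 with $D=z$ and $D=z-1-v$. Subtracting $P_\Omega$ changes only
$D(\xi)$, so $Z-P_\Omega$ has the Cauchy transform $G_\xi=1/(1+H_\xi)$. Near infinity, (2.2) becomes
$$
zG_\xi=1+G_\xi\int_{I(\xi)}\sum_{j\geq1}G_\rho^{\,j-1}\,d\rho .
$$
This determines the moments recursively. The moments of $\varpi_\xi$ obey the same recursion: if the block
containing $1$ has $j$ elements and color $\rho$, then its $j-1$ gaps are colored in $I(\rho)$ and the
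rest of the partition in $I(\xi)$.\eop

\sect{3. Lemmas on colorings}

This section contains the geometric estimates. For $\xi\in\Pi$ and $\rho\in\R^d$ put
$$
s_\xi(\rho)=\max\{s:s\xi\preceq\rho\},\qquad M_\xi(\rho)=\min\{M:\rho\preceq M\xi\}.
$$
We drop the subscript when it is $\xi$. For $0\leq s<1$ we have
\begin{equation}
\vol\{\rho\in I(\xi):s(\rho)>s\}=\vol\big(s\xi+I((1-s)\xi)\big)=(1-s)^dv(\xi).\tag{3.1}
\end{equation}

\st{Lemma 3.1.}
{\it Let $\pi$ have $k$ blocks. Then $V_\pi^{1/(dk)}$ is concave on $\Pi$, and for $0\prec\rho\preceq\xi$,}
$$
s(\rho)^{dk}\,V_\pi(\xi)\leq V_\pi(\rho)\leq s(\rho)^k\,V_\pi(\xi).
$$

\pf
The function $V_\pi$ is increasing and homogeneous of degree $dk$, which gives the lower bound.
Concavity follows from $\Delta_\pi(\xi)+\Delta_\pi(\xi')\subset\Delta_\pi(\xi+\xi')$ and the
Brunn--Minkowski inequality.

Let $s=s(\rho)$. Since $\rho-s\xi\in\partial\Pi$, there is a linear functional $\ell$, positive on $\Pi$, with
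$\ell(\rho)=s\ell(\xi)$. The linear map
$$
T\eta=\eta+\frac{\ell(\eta)}{\ell(\rho)}\,(\xi-\rho)
$$
satisfies $T\Pi\subset\Pi$, $T\rho=\xi$ and $\det T=1+\ell(\xi-\rho)/\ell(\rho)=1/s$. Applied to each color, it
maps $\Delta_\pi(\rho)$ into $\Delta_\pi(\xi)$. This gives the upper bound.\eop

Let $\iota(\pi)$ be the number of blocks of $\pi$ which have no inner blocks. We set $g_0=1$ and
$$
g_k(\xi,x)=\sum_{\pi\in\NC^2_{2k}}x^{\iota(\pi)}V_\pi(\xi).
$$
The weight $x$ is needed only in Section 7, and we omit it when $x=1$. Let $\beta_k(\xi,x)$ be the part of
this sum in which $\{1,2k\}$ is a block. Then
\begin{equation}
\beta_1=xv(\xi),\qquad\beta_{k+1}=\int_{I(\xi)}g_k(\rho,x)\,d\rho,\qquad
g_k=\sum_{j=1}^k\beta_jg_{k-j}\qquad(k\geq1).\tag{3.2}
\end{equation}
For $x>0$, concatenation of partitions gives $g_{j+k}\geq g_jg_k$. Hence the limit
$$
b(\xi,x)=\lim_kg_k(\xi,x)^{1/k}=\sup_kg_k(\xi,x)^{1/k}
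$$
exists. It lies between $xv(\xi)$ and $4\max(1,x)v(\xi)$, and is homogeneous of degree $d$ in $\xi$.
By Lemma 3.1,
\begin{equation}
s(\rho)^d\,b(\xi,x)\leq b(\rho,x)\leq s(\rho)\,b(\xi,x)\qquad(0\prec\rho\preceq\xi).\tag{3.3}
\end{equation}
By (3.1), the mean of $s(\rho)^n$ over $I(\xi)$ is $\binom{n+d}{d}^{-1}$. Thus Lemma 3.1 also yields
\begin{equation}
\binom{dk+d}{d}^{-1}\leq\frac{\beta_{k+1}(\xi,x)}{v(\xi)\,g_k(\xi,x)}\leq\binom{k+d}{d}^{-1}\tag{3.4}
\end{equation}
for $k\geq1$, and for $k=0$ as well if $x=1$. These bounds replace the volume characteristic.

\st{Lemma 3.2.}
{\it Let $x=1$ and $b=b(\xi)$. Then $\sum_k\beta_kb^{-k}=1$. The sum $\sum_kk\beta_kb^{-k}$ is infinite for
$d\leq2$ and is at most $d/(d-2)$ for $d\geq3$.}

\pf
Rescaling $\xi$, we may assume that $b=1$, so that $g_k\leq1$ and $v(\xi)\leq1$. The series
$g(t)=\sum g_kt^k$ and $B(t)=\sum\beta_kt^k$ satisfy $g=1/(1-B)$ for $|t|<1$, hence $B(1)\leq1$.

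Suppose that $B(1)=1-4\epsilon$ with $\epsilon>0$. By (3.4) there is $J$ such that
$\beta_{k+1}\leq\epsilon^2g_k$ for $k\geq J$. Choose $t\in(1,2)$ with $t^JB(1)\leq1-3\epsilon$ and put
$S_N=\sum_{k\leq N}g_kt^k$. If $S_{N-1}\leq1/\epsilon$, then
$$
\sum_{j\leq N}\beta_jt^j\leq1-3\epsilon+t\epsilon^2S_{N-1}\leq1-\epsilon,
$$
and so $S_N\leq1+(1-\epsilon)S_{N-1}\leq1/\epsilon$. By induction $g(t)<\infty$, which contradicts $b=1$.

For $d\geq3$, the upper bound in (3.4) gives
$$
\sum_{k\geq0}(k+1)\beta_{k+1}\leq\int_0^1\sum_{k\geq0}(k+1)s^k\,d(1-s)^{d-1}ds=\frac d{d-2}.
$$
Let $d\leq2$ and suppose that $B'(1)<\infty$. Since $B(1)=1$, we then have $g(t)\geq c/(1-t)$. The lower
bound in (3.4) gives $B'(1)\geq c\sum g_k/(k+1)=c\int_0^1g(t)dt=\infty$, a contradiction.\eop

\st{Lemma 3.3.}
{\it There is a measure $\sigma_\xi$ of mass $v(\xi)$ on $\{\omega\in\Pi:\xi-\omega\in\partial\Pi\}$ such that
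\begin{equation}
\int_{I(t^{1/d}\xi)}h(\rho)\,d\rho=\int\sigma_\xi(d\omega)\int_0^th(u^{1/d}\omega)\,du\tag{3.5}
\end{equation}
for all $t>0$ and bounded Borel $h$. If $d\geq2$, then for all $y,\delta>0$,}
\begin{equation}
\sigma_\xi\{\omega:y\leq b(\omega)\leq y+\delta\}\leq(d-1)\,v(\xi)\,\delta/y.\tag{3.6}
\end{equation}

\pf
For $d=1$ take $\sigma_\xi=v(\xi)\delta_\xi$. Let $d\geq2$. The function $N=M-s$ is a norm on
$\R^d/\R\xi$. We use $M$ as the coordinate along $\xi$, and polar coordinates for $N$ in the quotient. Then
$$
\rho=M\xi-Ne,\qquad s(e)=0,\quad M(e)=1,\qquad d\rho=c\,N^{d-2}\,dM\,dN\,\sigma_0(de),
$$
where $\sigma_0$ is a probability measure. Up to a null set, $I(t^{1/d}\xi)=\{0<N<M<t^{1/d}\}$.
Substituting $N=rM$ and $u=M^d$, we get (3.5). Here $\sigma_\xi$ is the image of
$v(\xi)(d-1)r^{d-2}dr\,\sigma_0(de)$, $0<r<1$, under $(r,e)\mapsto\omega_r=\xi-re$.

Fix $e$. Since $M(e)=1$, there is a functional $\ell$, positive on $\Pi$, with $\ell(e)=\ell(\xi)$. For $r<r'$
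we have $\omega_{r'}\preceq\omega_r$ and
$$
s_{\omega_r}(\omega_{r'})\leq\frac{\ell(\omega_{r'})}{\ell(\omega_r)}=\frac{1-r'}{1-r}\leq1-(r'-r).
$$
By (3.3), $b(\omega_r)-b(\omega_{r'})\geq(r'-r)b(\omega_r)$. Hence $\{r:y\leq b(\omega_r)\leq y+\delta\}$ has
diameter at most $\delta/y$, and (3.6) follows.\eop

\sect{4. Central limit laws}

We now obtain the Lebesgue decomposition of $\mu_\xi$. Let $\nu_\xi$ be the image of $\mu_\xi$ under
$x\mapsto x^2$. Its moments are $g_k(\xi)$, so $b(\xi)$ is the largest point of its support. The measure
$$
\tau_\xi=\int_{I(\xi)}\nu_\rho\,d\rho
$$
lives on $[0,b(\xi)]$ and has moments $\beta_{k+1}(\xi)$. Omitting $\xi$ from the notation, we can write (3.2) as
\begin{equation}
\zeta\,G_\nu(\zeta)=\frac1{1-G_\tau(\zeta)},\qquad\zeta\in\C\setminus[0,b].\tag{4.1}
\end{equation}

\st{Lemma 4.1.}
{\it We have $\nu(\{0\})=0$. The measure $\tau$ has the non-increasing density
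\begin{equation}
q(u)=q_\xi(u)=\int\sigma_\xi(d\omega)\int_{(u,\infty)}\frac{\nu_\omega(dy)}{y},\qquad u>0,\tag{4.2}
\end{equation}
and $q(u)>0$ for $0<u<b$.}

\pf
For $0<t\leq1$ we have $\tau([0,tb])\geq v(t^{1/d}\xi)=tv(\xi)$. Therefore $\int u^{-1}\tau(du)=\infty$, and
letting $\zeta\uparrow0$ in (4.1) we obtain $\nu(\{0\})=0$. This holds at every point of the cone.

The measure $\nu_{u^{1/d}\omega}$ is the dilation of $\nu_\omega$ by $u$. Averaging over $u\in(0,1)$ replaces
a unit mass at $y>0$ by the uniform distribution on $(0,y)$. Thus (3.5) gives (4.2). Finally, if $u<b$, then
by (3.3) $\nu_\rho$ charges $(u,b]$ whenever $s(\rho)^d>u/b$. Hence $\tau((u,b])>0$, and so $q(u)>0$.\eop

\st{Theorem 4.2.}
{\it Let $E=\sqrt b$ and $A=A(\xi)=\big(\sum_kk\beta_kb^{-k}\big)^{-1}$. Then
$$
\mu_\xi=f(x)\,dx+\frac A2(\delta_{-E}+\delta_E),
$$
where $f$ vanishes outside $(-E,E)$ and, for almost every $x$ in this interval,
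\begin{equation}
f(x)=\frac{q(x^2)}{|x|\,|1-G_\tau(x^2+i0)|^2}>0.\tag{4.3}
\end{equation}
If $d\leq2$, then $A=0$. If $d\geq3$, then $A\geq1-2/d$.}

\pf
By Lemma 4.1, $-\im G_\tau(u+i\epsilon)$ is bounded away from zero when $0<\epsilon<1$ and $u$ stays in a
compact subset of $(0,b)$. By (4.1), $G_\nu(u+i\epsilon)$ is bounded there. Thus $\nu$ is absolutely continuous on
$(0,b)$, and Stieltjes inversion gives its density
\begin{equation}
\frac{q(u)}{u\,|1-G_\tau(u+i0)|^2}\leq\frac1{\pi^2u\,q(u)}.\tag{4.4}
\end{equation}
The density is positive almost everywhere, since $G_\tau$ has finite boundary values almost everywhere. There
is no atom at $0$. Since $\sum\beta_kb^{-k}=1$, we have
$$
\nu(\{b\})=\lim_{t\uparrow1/b}(1-bt)\sum_kg_kt^k=\lim_{t\uparrow1/b}\frac{1-bt}{1-\sum_k\beta_kt^k}=A.
$$
It remains to use Lemma 3.2 and the symmetry of $\mu_\xi$.\eop

\sect{5. Symmetric cones}

In this section $\Pi$ is a symmetric cone, that is, a product of irreducible cones of squares in Euclidean
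Jordan algebras [FK]. An irreducible factor of rank $r$ and Peirce multiplicity $p$ has dimension $rn$,
where $n=1+(r-1)p/2$. To this factor we assign the $rn$ numbers
$$
\frac ln,\qquad l=-\frac{jp}2,\,-\frac{jp}2+1,\,\dots,\,\frac{jp}2,\qquad j=0,\dots,r-1.
$$
Let $\Theta\subset(-1,1)$ be the multiset of all $d$ numbers obtained from the factors, and put
$$
P(k)=\prod_{\theta\in\Theta}\frac{k-\theta}{1-\theta}.
$$
Let $\alpha$ be the smallest ratio of rank to dimension among the factors, and let $m$ be the number of
factors which attain it. Then $P(0)=0$, and $1-\alpha$ is the largest root of $P$, of multiplicity $m$.

The next lemma is the volume characteristic of [W3,KW], written in the form $\gamma_k=1/P(k)$.

\st{Lemma 5.1.}
{\it If $\rho$ is uniformly distributed in $I(\xi)$ and $U=v(\rho)/v(\xi)$, then
${\mathbb E}\,U^{k-1}=1/P(k)$ for all real $k>1-\alpha$.}

\pf
For a product of cones, $U$ is a product of independent variables. We may therefore assume that $\Pi$ is
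irreducible and, by homogeneity, that $\xi$ is the unit. Then $U=(\det\rho)^n$. The beta integral of the cone
[FK, Theorems VII.1.1 and VII.1.7] gives
$$
\int_{I(\xi)}(\det\rho)^{kn-n}d\rho=c\prod_{j=0}^{r-1}\frac{\Gamma(kn-jp/2)}{\Gamma(kn+n-jp/2)}
=c\prod_{j=0}^{r-1}\frac{\Gamma(kn-jp/2)}{\Gamma(kn+1+jp/2)},
$$
where we replaced $j$ by $r-1-j$ in the denominators. This is a constant multiple of $1/P(k)$, and $P(1)=1$.\eop

Thus $-\log U$ is distributed as a sum of $d$ independent exponential variables with rates $1-\theta$.
The density $\psi$ of $U$ is positive on $(0,1)$, and $\psi(1)=0$ if $d\geq2$. By partial fractions, $\psi$ is a
linear combination of the functions $y^{-\theta}\log^j(1/y)$, and
\begin{equation}
\psi(y)\sim c_0\,y^{\alpha-1}\log^{m-1}(1/y)\quad(y\downarrow0),\qquad c_0=m/P^{(m)}(1-\alpha).\tag{5.1}
\end{equation}
The linear automorphisms of $\Pi$ act transitively, so $\nu_\rho$ is the dilation of $\nu_\xi$ by
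$v(\rho)/v(\xi)$. For the rest of this section we normalize $v(\xi)=1$. Then
\begin{equation}
\beta_k=\frac{g_{k-1}}{P(k)},\qquad q(u)=\int_{(u,b]}\psi(u/y)\,\frac{\nu(dy)}y.\tag{5.2}
\end{equation}

\st{Theorem 5.2.}
{\it The function $w(t)=1-G_\tau(1/t)$ is the unique solution of
\begin{equation}
P\Big(t\frac d{dt}\Big)w=-\frac tw,\qquad w(0)=1,\tag{5.3}
\end{equation}
which is holomorphic at $0$. It decreases to zero on $[0,1/b)$ and continues analytically from the upper
half-plane across $(1/b,\infty)$. The density $f$ is real analytic and positive for $0<|x|<E$.}

\pf
We have $w=1-\sum\beta_kt^k$ and $1/w=\sum g_kt^k$. Thus (5.3) restates the first formula in (5.2), and it
determines the coefficients recursively. By Lemma 3.2, $w(t)\downarrow0$ as $t\uparrow1/b$.

Let $t_1>1/b$. By Lemma 4.1, $|w|\geq|\im w|\geq c$ in an upper half-disc centered at $t_1$. There (5.3) is a
non-singular linear equation of order $d$ with a bounded right-hand side, so $w,w',\dots,w^{(d-1)}$ are
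bounded. By Cauchy's existence theorem, $w$ extends to a disc centered at $t_1+i\epsilon$ whose radius does not
depend on $\epsilon$. This gives the continuation. Its imaginary part at $t_1$ is non-zero, and
$f(x)=(\pi|x|)^{-1}|\im(1/w(x^{-2}+i0))|$ by (4.1).\eop

\st{Theorem 5.3.}
{\it Let $L=\log(1/|x|)$. As $x\to0$,}
$$
f(x)\sim\begin{cases}
\pi^{-1}\sqrt{P(1/2)}&\text{if }\alpha>1/2,\\
(2\pi)^{-1}\sqrt{P'(1/2)}\;L^{-1/2}&\text{if }\alpha=1/2,\ m=1,\\
c\,L^{-1}(\log L)^{-1/2}&\text{if }\alpha=1/2,\ m=2,\\
c\,|x|^{1-2\alpha}L^{1-m}&\text{in all other cases.}
\end{cases}
$$

\pf
For $d=1$ this is the value at zero of the arcsine density, so let $d\geq2$. For $y>0$ put
\begin{equation}
\varphi(y)=-iF_\xi(iy)=y+y\int\frac{q(u)\,du}{y^2+u}.\tag{5.4}
\end{equation}
Note that $y\varphi(y)$ is increasing. Equation (2.2) reads
\begin{equation}
\varphi(y)=y+{\mathbb E}\,\frac{U^{-1/2}}{\varphi(yU^{-1/2})}.\tag{5.5}
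\end{equation}
It also shows that $-iF_\rho(iy)$ increases with $\rho$. Hence $\varphi\geq y+1/\varphi$, and so
$\varphi(y)\geq\max(1,y)$. We first find the asymptotics of $q$ at zero.

{\it Case 1: $\alpha<1/2$.} Since $\int(y^2+u)^{-1}\nu(du)=1/(y\varphi(y))$, we have $\nu([0,y^2])\leq2y$.
Thus $\int y^{-\alpha}\nu(dy)<\infty$. Dominated convergence in (5.2) gives
$q(u)\sim\psi(u)\int y^{-\alpha}\nu(dy)$.

{\it Case 2: $\alpha>1/2$.} Put $\kappa={\mathbb E}\,U^{-1/2}=1/P(1/2)$, so that $1\leq\varphi(y)\leq y+\kappa$.
Let $\varphi_-$ and $\varphi_+$ be the lower and upper limits of $\varphi$ at $0$. Fatou's lemma in (5.5) gives
$\varphi_-\geq\kappa/\varphi_+$. Choose $y_j\to0$ with $\varphi(y_j)\to\varphi_+$. Since
$\varphi(y_jU^{-1/2})\geq U^{1/2}\varphi(y_j)$, we also get
$$
\varphi_+\leq{\mathbb E}\,\frac{U^{-1/2}}{\max(\varphi_-,\,U^{1/2}\varphi_+)}.
$$
If $\varphi_-<\varphi_+$, the right-hand side is strictly smaller than $\kappa/\varphi_-\leq\varphi_+$, which is
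impossible. Hence the limit exists, and by (5.5) it equals $\sqrt\kappa$.

{\it Case 3: $\alpha=1/2$.} Put $\Phi(L)=\varphi(e^{-L})$ and $K(r)=2e^{-r}\psi(e^{-2r})$. Up to exponentially small
terms, $K$ is a polynomial with leading term $K_0r^{m-1}$, where $K_0=2^mc_0$. We have
$1/\Phi(r)\leq\min(1,e^r)$, and (5.5) becomes
$$
\Phi(L)=e^{-L}+\int_{-\infty}^L\frac{K(L-r)}{\Phi(r)}\,dr .
$$
Let $J(L)=\int_{-\infty}^Ldr/\Phi(r)$. If $m\leq2$, then $J(L)\to\infty$, because otherwise $\Phi(L)=O(L)$ and
the integral diverges. We claim that
\begin{equation}
\Phi(L)\sim K_0L^{m-1}J(L).\tag{5.6}
\end{equation}
For $m=1$ the function $K-K_0$ is integrable, so $\Phi=K_0J+O(1)$. For $m\geq2$ and large $L$ we have
$\Phi(L)\geq cL^{m-1}J(L/2)$, hence $\Phi(L)/L\to\infty$. Therefore
$$
|\Phi(L)-K_0L^{m-1}J(L)|\leq CL^{m-2}\Big(1+\int_0^L\frac{1+r}{\Phi(r)}\,dr\Big)=o(L^{m-1}),
$$
which proves (5.6). It follows that $(J^2)'\sim2/(K_0L^{m-1})$. Consequently $\Phi(L)$ is asymptotic to
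$(2K_0L)^{1/2}$, $L(2K_0\log L)^{1/2}$ or $cL^{m-1}$, according as $m=1$, $m=2$ or $m\geq3$.

In Cases 2 and 3 the function $\varphi$ is slowly varying at $0$. We apply to (5.4) Karamata's Tauberian theorem
for Stieltjes transforms and the monotone density theorem [BGT, Section 1.7], in their versions at the
origin. They give $q(u)\sim\varphi(\sqrt u)/(\pi\sqrt u)$.

In all three cases, then, $q$ is regularly varying at $0$ of index $\alpha'-1$, where $\alpha'=\min(\alpha,1/2)$.
The form of $\psi$ implies that $|y\psi'(y)|\leq C\psi(y/2)$ on $(0,1]$. Since $\psi(1)=0$, it follows from
(5.2) that $q$ is locally Lipschitz and $|uq'(u)|\leq Cq(u/2)$. So the functions $y\mapsto q(uy)/q(u)$ are
uniformly Lipschitz near $y=1$ for small $u$. Away from $y=1$ we use Potter's bounds [BGT, Theorem 1.5.6],
and obtain
$$
\frac{G_\tau(u+i0)}{q(u)}={\rm p.v.}\!\int_0^\infty\frac{q(uy)}{q(u)}\frac{dy}{1-y}-i\pi\;\longrightarrow\;
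\pi\cot(\pi\alpha')-i\pi\qquad(u\downarrow0).
$$
As $q(u)\to\infty$, formula (4.3) yields $f(x)\sim\sin^2(\pi\alpha')/(\pi^2|x|\,q(x^2))$. In Cases 2 and 3 this
is asymptotic to $1/(\pi\varphi(|x|))$, and in Case 1 we use (5.1).\eop

\ex{Example 5.1.}
For the orthant, $P(k)=k^d$ and $f(0)=2^{-d/2}/\pi$. For the Lorentz cone in $\R^d$ we have $\alpha=2/d$, with
$P(k)=k(9k^2-1)/8$ for $d=3$ and $P(k)=k^2(4k^2-1)/3$ for $d=4$. This gives (1.4). For positive definite real
$r\times r$ matrices with $r\geq4$ we get $f(x)\sim c|x|^{(r-3)/(r+1)}$.

\sect{6. The density near the endpoints}

We return to arbitrary cones. Every cone of dimension at most two is a linear image of an orthant,
so in the two lemmas below we assume that $d\geq3$. We also rescale $\xi$ so that $b(\xi)=1$.

\st{Lemma 6.1.}
{\it For every $u_0>0$, the function $q$ is H\"older continuous of order $1/d$ on $[u_0,\infty)$.}

\pf
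Let $\omega\in\Pi$ and $0<\delta<1$. If $\rho\in I(\omega)$ and $s_\omega(\rho)>1-\delta/d$, then
$b(\rho)\geq(1-\delta)b(\omega)$ by (3.3). By Theorem 4.2, $\nu_\rho$ has an atom of mass at least $1/3$ at $b(\rho)$.
Using (3.1) and the monotonicity of $q_\omega$, we get
$$
\delta\,b(\omega)\,q_\omega\big((1-\delta)b(\omega)\big)\geq\tfrac13(\delta/d)^dv(\omega).
$$
Since $b(\omega)\leq4v(\omega)$, it follows from (4.4) that $\nu_\omega$ has density at most $C\delta^{1-d}$ on
$[u_0,(1-\delta)b(\omega)]$, with $C$ independent of $\omega$ and $\delta$.

Now let $u\geq u_0$, $0<h<1$ and $\delta=h^{1/d}$. By (4.2),
$$
0\leq q(u)-q(u+h)\leq\frac1{u_0}\int\nu_\omega\big((u,u+h]\big)\,\sigma_\xi(d\omega).
$$
Points with $b(\omega)\leq u$ do not contribute. Those with $u<b(\omega)\leq u+h+\delta$ have measure $O(\delta)$ by
(3.6). The remaining ones satisfy $u+h<(1-\delta)b(\omega)$, because $b(\omega)\leq1$. They contribute
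$O(h\delta^{1-d})=O(\delta)$.\eop

\st{Lemma 6.2.}
{\it We have $q(1-\delta)\sim c\,\delta^{d-1}$ as $\delta\downarrow0$.}

\pf
Put $\hat\beta_k(\rho)=\beta_k(\rho)b(\rho)^{-k}$. By Lemma 3.2 and (3.4), $\sum_k\hat\beta_k(\rho)=1$ and
$\hat\beta_k(\rho)\leq Ck^{-d}$, uniformly in $\rho$. In particular $A(\rho)\to A(\xi)$ as $\rho\to\xi$ in $I(\xi)$.

Fix $h\in\Pi$ and let $\rho_\epsilon=\xi-\epsilon h$, so that $s(\rho_\epsilon)=1-\epsilon M(h)$. By Lemma 3.1 and
(3.3), $|\log(\hat\beta_k(\rho_\epsilon)/\hat\beta_k(\xi))|\leq Ck\epsilon$ for small $\epsilon$. Hence
$$
|\hat\beta_k(\rho_\epsilon)-\hat\beta_k(\xi)|\leq Ck^{1-d}\epsilon .
$$
The quotient $(1-b(\rho_\epsilon))/\epsilon$ lies in $[M(h),dM(h)]$; let $\Lambda$ be one of its limit points as
$\epsilon\downarrow0$. We divide the identity $\sum_k(\hat\beta_k(\rho_\epsilon)-\hat\beta_k(\xi))=0$ by $\epsilon$ and use
dominated convergence. This gives
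$$
\Lambda\sum_kk\beta_k(\xi)=\sum_k\lim_{\epsilon\downarrow0}\frac{\beta_k(\xi)-\beta_k(\rho_\epsilon)}\epsilon,
$$
where the limits exist by the concavity in Lemma 3.1. Thus the quotient converges. Its limit $\Lambda(h)$ is
homogeneous of degree one and satisfies $M\leq\Lambda\leq dM$.

Let $S_\delta=\{\rho\in I(\xi):b(\rho)\geq1-\delta\}$. The sets $(\xi-S_\delta)/\delta$ lie in the closure of $I(\xi)$,
and their indicator functions converge outside the null set $\{\Lambda=1\}$. Hence
$\vol S_\delta\sim\kappa\delta^d$, where $\kappa=\vol\{h\in\Pi:\Lambda(h)<1\}>0$. For $\rho\in S_\delta$ and every $k$,
$$
A(\rho)\leq\nu_\rho([1-\delta,1])\leq(1-\delta)^{-k}g_k(\xi),
$$
and $g_k(\xi)\to A(\xi)$ as $k\to\infty$. So the middle term tends to $A=A(\xi)$ uniformly on $S_\delta$, while it
vanishes outside $S_\delta$. Therefore $\tau([1-\delta,1])\sim A\kappa\delta^d$. Since $q$ is monotone,
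$q(1-\delta)\sim dA\kappa\delta^{d-1}$.\eop

\st{Theorem 6.3.}
{\it For every cone, $f$ is continuous and positive for $0<|x|<E$. As $\delta\downarrow0$,}
$$
f(E-\delta)\sim\begin{cases}
c\,\delta^{-1}\log^{-3/2}(1/\delta)&\text{if }d=2,\\
c\,\delta^{\,d-3}&\text{if }d\geq3.
\end{cases}
$$

\pf
For $d\leq2$ the first assertion is contained in Theorem 5.2. For $d\geq3$ it follows from (4.3) and Lemma 6.1.
Indeed, by the Plemelj--Privalov theorem, a Cauchy integral extends continuously from the upper half-plane to
every open interval on which its density is locally H\"older continuous.

Put $\tilde q(u)=q(u)/(b-u)$ for $u<b$ and $\tilde q(u)=0$ for $u\geq b$. By Lemma 3.2, $G_\tau(b)=1$, so
\begin{equation}
1-G_\tau(\zeta)=(\zeta-b)\,Q(\zeta),\qquad Q(\zeta)=\int\frac{\tilde q(u)\,du}{\zeta-u}.\tag{6.1}
\end{equation}

{\it Case 1: $d\geq3$.} Let $b=1$. The function $\tilde q$ is H\"older continuous of order $1/(2d)$ near $1$. To see
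this, take two points at a small distance $h$. If both lie to the left of $1-h^{1/(2d)}$, use Lemma 6.1. Otherwise
use $\tilde q(u)=O(|1-u|)$, which follows from Lemma 6.2. Consequently, as $u\uparrow1$,
$$
Q(u+i0)\to\int\frac{\tau(dy)}{(1-y)^2}=\sum_kk\beta_k=\frac1A.
$$
Thus the density (4.4) is asymptotic to $A^2q(u)/(1-u)^2$, and Lemma 6.2 gives the claim.

{\it Case 2: $d=2$.} We may take the quadrant, with $v(\xi)=1$. Then $P(k)=k^2$ and $\psi(y)=\log(1/y)$. By Theorem 5.2,
the function $W(r)=w(e^r/b)$ decreases from $1$ to $0$ on $(-\infty,0)$ and solves $W''=-e^r/(bW)$. Hence, as $r\uparrow0$,
$$
W'(r)^2=\frac2b\int_{-\infty}^re^{y}\,d\log\frac1{W(y)}\sim\frac2b\log\frac1{W(r)}.
$$
Integrating, we get $W(-\delta)\sim\delta/l(\delta)$, where $l(\delta)=\big(\frac2b\log\frac1\delta\big)^{-1/2}$. By (4.1),
$$
1-G_\tau(b+b\delta)\sim\frac\delta{l(\delta)},\qquad G_\nu(b+b\delta)\sim\frac{l(\delta)}{b\delta}.
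$$
Karamata's theorem gives $\nu([b-b\delta,b])\sim l(\delta)$. By (5.2),
$$
q(b-b\delta)\sim\frac1b\int_0^\delta\nu([b-by,b])\,dy\sim\frac{\delta\,l(\delta)}b .
$$
Formula (5.2) also shows that $q'$ is bounded near $b$. Hence $\tilde q(u)$ and $(b-u)\tilde q'(u)$ are bounded there, and
$$
Q(b-\delta+i0)-Q(b+\delta)={\rm p.v.}\!\int_0^b\tilde q(b-y)\frac{2\delta\,dy}{y^2-\delta^2}-i\pi\tilde q(b-\delta)=O(1).
$$
Since $Q(b+\delta)\to\infty$, it follows from (6.1) that $|1-G_\tau(b-b\delta+i0)|\sim\delta/l(\delta)$. The density (4.4)
at $u=b-b\delta$ is therefore asymptotic to $l(\delta)^3/(b^2\delta)$, as required.\eop

\sect{7. Poisson laws}

In this section $\Pi$ is an arbitrary cone. Dilating $\xi$ no longer dilates the law, so Lemma 4.1 has no
direct counterpart. We shall instead find a monotone density in the dilation parameter and
transfer its positivity to the spectral variable.

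Since $\iota(\pi)\leq k$ for $\pi\in\NC^2_{2k}$, the function $b(\xi,x)$ is non-decreasing in $x>0$ and $b(\xi,x)/x$ is
non-increasing. Hence $(x-1)^2/b(\xi,x)$ is continuous, decreases strictly on $(0,1]$ and increases strictly
to infinity on $[1,\infty)$. Thus
\begin{equation}
\{x>0:(x-1)^2<b(\xi,x)\}=(x_-,x_+),\qquad0\leq x_-<1<x_+<\infty.\tag{7.1}
\end{equation}

For $r>0$ and $\im z>0$ put $K_\rho(z,r)=r^{-1}H_{r^{2/d}\rho}(z)$. Then (2.2) becomes
\begin{equation}
K_\rho=\frac{z-1}r-r\,v(\rho)-\int_{I(\rho)}\frac{d\eta}{K_\eta}.\tag{7.2}
\end{equation}
By (3.2), this equation is solved by the series
\begin{equation}
\frac1{K_\rho}=\sum_{k\geq0}g_k(\rho,z)\Big(\frac r{z-1}\Big)^{2k+1},\qquad
\frac{rK_\rho}{z-1}=1-\sum_{k\geq1}\beta_k(\rho,z)\Big(\frac r{z-1}\Big)^{2k},\tag{7.3}
\end{equation}
which converge for complex $z,r$ with $|r|^2b(\rho,|z|)<|z-1|^2$. By the uniqueness in Lemma 2.4, the two
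definitions of $K_\rho$ agree where both apply.

\st{Lemma 7.1.}
{\it If $x_-<x<x_+$ and $x\neq1$, then $\liminf_{\epsilon\downarrow0}\im H_\xi(x+i\epsilon)>0$.}

\pf
Put $y=x-1$ and replace $\xi$ by its smaller multiple for which $b(\xi,x)=y^2$. By (2.2), $\im H_\rho$ increases with
$\rho$. It is therefore enough to show that $\liminf\im K_\xi(x+i\epsilon,r)>0$ for all $r>1$ close to $1$.

{\it Step 1: continuation in $r$.} Let $S=\{\rho\preceq\xi:s(\rho)>1-\delta\}$, where $\delta\in(0,1)$ is so small that
$\vol S\leq y^2/2$. For $0\prec\eta\preceq\xi$ outside $S$ we have $b(\eta,x)\leq(1-\delta)y^2$ by (3.3). Hence (7.3) extends
$1/K_\eta$ to a fixed neighborhood of $(x,1)$ in $\C^2$. These extensions are holomorphic, uniformly bounded,
and real at real points. On $S$, equation (7.2) takes the form (2.1) with
$$
D(\rho)=\frac{z-1}r-r\,v(\rho)-\int_{I(\rho)\setminus S}\frac{d\eta}{K_\eta(z,r)}.
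$$
At $(x,1)$ we have $\partial_zD\geq1$, because $1/K_\eta(\cdot,1)$ is a Cauchy transform. Keeping only the term $k=0$ of
(7.3), we also get there
$$
-y\,\partial_rD(\rho)\geq y^2+y\,v(\rho)+\vol(I(\rho)\setminus S)\geq y^2+x\,v(\rho)-\vol S\geq y^2/2.
$$
Write $r=1-y\lambda$. Then $\partial_zD$ and $\partial_\lambda D$ at $(z,\lambda)=(x,0)$ lie between two positive constants,
uniformly in $\rho\in S$, and $D$ is real at real points. Hence there are $\kappa\in(0,1)$ and a ball centered at $(x,0)$ such
that $\im D\geq c(|\im z|+|\im\lambda|)$ on the part ${\cal W}$ of this ball given by
$$
\im z+\kappa\im\lambda>0,\qquad\im\lambda+\kappa\im z>0 .
$$
By Lemma 2.4, the functions $K_\rho$, $\rho\in S$, extend holomorphically to ${\cal W}$ and have positive imaginary part
there. From now on we regard them as functions of $(z,\lambda)$.

{\it Step 2: change of direction.} Let $\lambda$ be real and small. For small $\epsilon>0$, the function
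$\zeta\mapsto\im K_\xi(x+\epsilon(i-\zeta),\lambda+\epsilon\zeta)$ is positive and harmonic in a neighborhood of the segment
$[0,i]$ which does not depend on $\epsilon$. By Harnack's inequality,
\begin{equation}
\im K_\xi(x+i\epsilon,\lambda)\geq c\,\im K_\xi(x,\lambda+i\epsilon).\tag{7.4}
\end{equation}

{\it Step 3: monotonicity.} The function $K_\xi(x,\cdot)$ is holomorphic in an upper half-disc and has positive
imaginary part. So it has boundary values in the sense of distributions, whose imaginary part is a positive
measure. Let $\chi$ be this measure, transported to the variable $r$. From (2.2) and (3.5) we get
$$
\partial_r(rK_\xi)=-2r\,v(\xi)-2\int\frac{\sigma_\xi(d\omega)}{K_\omega},
$$
first for real $r$ and $\im z>0$, and then on ${\cal W}$ by analytic continuation. At the point $(x,\lambda+i\epsilon)$, the
quantity $-\im(1/K_\omega)$ is positive for $\omega\in S$ and is $O(\epsilon)$ for $\omega\notin S$. Hence
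$\im\partial_r(rK_\xi)\geq-C\epsilon$. Letting $\epsilon\downarrow0$, we see that $r\chi$ has a non-negative distributional derivative.
In other words, it has a non-decreasing density near $r=1$.

Suppose that this density vanishes at some $r>1$. Then $\chi=0$ in a neighborhood of $1$, and by reflection
$K_\xi(x,\cdot)$ extends analytically through $r=1$. For $|r|<1$ it is given by the second series in (7.3), again by
uniqueness. But $\sum\beta_k(\xi,x)(r/y)^{2k}$ has non-negative coefficients and, by (3.4), radius of convergence $1$.
This contradicts Pringsheim's theorem.

Thus the density of $\chi$ is bounded away from zero near each $r>1$ close to $1$. The right-hand side of (7.4)
then has a positive lower limit at the corresponding $\lambda$.\eop

\st{Theorem 7.2.}
{\it The numbers in (7.1) satisfy $x_->0$, and
$$
\varpi_\xi=A_0\,\delta_0+h(x)\,dx,\qquad\frac1{A_0}=1+\sum_{n\geq1}\vol\Delta_n(\xi),
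$$
where $h$ is positive almost everywhere on $(x_-,x_+)$ and vanishes outside this interval.}

\pf
Let $F=1+H_\xi=1/G_{\varpi_\xi}$. The operator $a$ is quasinilpotent, so $Z$ is positive and invertible.
Hence $H_\xi$ is analytic and real on $(-\infty,c)$ for some $c>0$, and Lemma 7.1 forces $x_->0$.

The vector $\phi=(1+a)^{-1}\Omega=\sum_n(-a)^n\Omega$ satisfies $Z\phi=\Omega=P_\Omega\phi$. Since $Z$ is invertible, $\phi$ spans the
kernel of $Z-P_\Omega$. Therefore $\varpi_\xi(\{0\})=\|\phi\|^{-2}=A_0$ and $F(0)=0$.

By (7.3) with $r=1$, the function $F$ is also analytic and real on $(0,x_-)$ and on $(x_+,\infty)$, and $F>1$ on the
latter. On $(-\infty,x_-)$ it is strictly increasing. So $0$ is the only point of the support outside $[x_-,x_+]$.
Moreover $1/F$ stays bounded as $x\uparrow x_-$ and as $x\downarrow x_+$, so $x_\pm$ are not atoms.

The singular part of $\varpi_\xi$ is carried by the points at which $F(x+i\epsilon)\to0$. By Lemma 7.1 there are
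no such points in $(x_-,x_+)\setminus\{1\}$. By the same lemma, $h=\im F/(\pi|F|^2)$ is positive almost everywhere in this interval.

It remains to exclude an atom at $1$. By (2.2), $F(z)=z-v(\xi)-G_{\tau'}(z)$, where $\tau'$ is the integral over
$\rho\in I(\xi)$ of the vacuum distributions of $Z$ on ${\cal F}_\rho$. If $v(\rho)\leq\epsilon^2\leq1$, then $\|Z-1\|\leq3\epsilon$ on
${\cal F}_\rho$. Integrating over the interval $I(t\xi)$ of volume $\epsilon^2$, we get
$\tau'([1-3\epsilon,1+3\epsilon])\geq\epsilon^2$ for all small $\epsilon$. Hence $\int(u-1)^{-2}\tau'(du)=\infty$, so
$\im F(1+i\epsilon)/\epsilon\to\infty$ and $\varpi_\xi(\{1\})=0$.\eop

\ex{Example 7.1.}
For a symmetric cone and $v(\xi)=\lambda$, Lemma 5.1 gives
$$
\frac1{A_0}=\sum_{n\geq0}\frac{\lambda^n}{P(1)P(2)\cdots P(n)}.
$$
For the half-line we recover the atom $e^{-\lambda}$ of the monotone Poisson law [M2]. For the quadrant,
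$1/A_0$ is the modified Bessel function $I_0(2\sqrt\lambda)$.

\ex{Remark.}
The Poisson-type limits of [OW3] are the vacuum distributions of $a+a^*+\lambda(1-P_\Omega)$ with $v(\xi)=1$. By
Lemma 2.4, their reciprocal Cauchy transform is $\lambda+F_\xi(z-\lambda)$. The function $F_\xi(z)=z(1-G_\tau(z^2))$ increases
from $-\infty$ to $0$ on $(-\infty,-E)$ and is positive on $(E,\infty)$. By Lemma 4.1, its imaginary part is locally
bounded away from zero above $0<|x|<E$, and $\im F_\xi(i\epsilon)/\epsilon\to\infty$. Hence for $\lambda>0$ such a law has exactly one
atom, to the left of $\lambda-E$, and is otherwise equivalent to the Lebesgue measure on $[\lambda-E,\lambda+E]$.

\sect{Bibliography}
{\parindent=0pt\parskip=3pt

[BGT] N.~H.~Bingham, C.~M.~Goldie, J.~L.~Teugels, {\it Regular Variation}, Cambridge University Press, 1987.

[CGW] V.~Crismale, M.~E.~Griseta, J.~Wysocza\'nski, Distributions for nonsymmetric monotone and weakly
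monotone position operators, arXiv:2108.05282.

[DO] A.~Dacko, L.~Oussi, Distribution for nonsymmetric V-monotone position operators, arXiv:2603.19842.

[FK] J.~Faraut, A.~Kor\'anyi, {\it Analysis on Symmetric Cones}, Oxford University Press, 1994.

[JOW] D.~Jekel, L.~Oussi, J.~Wysocza\'nski, General limit theorems for mixtures of free, monotone, and
boolean independence, arXiv:2407.02276.

[KW] A.~Kula, J.~Wysocza\'nski, Noncommutative Brownian motions indexed by partially ordered sets,
{\it Infin. Dimens. Anal. Quantum Probab. Relat. Top.} {\bf 13} (2010), 629--661.

[LS] R.~Lenczewski, R.~Sa\l{}apata, Discrete interpolation between monotone probability and free
probability, arXiv:math/0502570.

[Lu] Y.~G.~Lu, An interacting free Fock space and the arcsine law, {\it Probab. Math. Statist.} {\bf 17}
(1997), 149--166.

[M1] N.~Muraki, Noncommutative Brownian motion in monotone Fock space, {\it Commun. Math. Phys.} {\bf 183}
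(1997), 557--570.

[M2] N.~Muraki, Monotonic independence, monotonic central limit theorem and monotonic law of small
numbers, {\it Infin. Dimens. Anal. Quantum Probab. Relat. Top.} {\bf 4} (2001), 39--58.

[OW1] L.~Oussi, J.~Wysocza\'nski, bm-Central limit theorems associated with non-symmetric positive cones,
{\it Probab. Math. Statist.} {\bf 39} (2019), 183--197.

[OW2] L.~Oussi, J.~Wysocza\'nski, Noncommutative analogues of the Law of Small Numbers for random
variables indexed by elements of positive symmetric cones, {\it ALEA Lat. Am. J. Probab. Math. Stat.}
{\bf 18} (2021), 35--67.

[OW3] L.~Oussi, J.~Wysocza\'nski, Analogues of Poisson type limit theorems in discrete bm-Fock spaces,
arXiv:2210.12559.

[SW] R.~Speicher, R.~Woroudi, Boolean convolution, {\it Fields Inst. Commun.} {\bf 12} (1997), 267--279.

[W1] J.~Wysocza\'nski, Monotonic independence associated with partially ordered sets,
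{\it Infin. Dimens. Anal. Quantum Probab. Relat. Top.} {\bf 10} (2007), 17--41.

[W2] J.~Wysocza\'nski, bm-independence and central limit theorems associated with symmetric cones,
{\it Banach Center Publ.} {\bf 78} (2007), 315--320.

[W3] J.~Wysocza\'nski, bm-independence and bm-central limit theorems associated with symmetric cones,
{\it Infin. Dimens. Anal. Quantum Probab. Relat. Top.} {\bf 13} (2010), 461--488.

}
\end{document}
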